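\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\bar{a}}
\newcommand{\bU}{\bar{U}}
\newcommand{\bk}{{\bm{k}}}
\newcommand{\bL}{{\bm{L}}}
\newcommand{\bbm}{{\bm{m}}}
\newcommand{\be}{{\bm{e}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\lw}{\ell^1_\omega}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof of the validation theorems for a rigorous integrator of semilinear parabolic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
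The rigorous integrator of Duchesne, Lessard and Takayasu rests on two theorems: an explicit bound for the evolution operator of the linearized equation, and a criterion that turns this bound into an enclosure of a true solution. We give a short, self-contained proof of both, under weaker hypotheses and with constants that are no larger. The first follows from one scalar differential inequality, which also removes its smallness condition. The second follows by continuation, and its multi-step version by induction. Finally, we show by hand that their solution of the 3D Swift-Hohenberg equation converges to a stripe pattern, which they had proved with computer assistance.
\end{abstract}

\section{Introduction}

A simulation of a nonlinear parabolic PDE becomes a theorem once a true solution is shown to stay within a known distance of it. In this paper we consider this problem for
\begin{equation}\label{eq:PDE}
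u_t=(\lambda_0+\lambda_1\Delta+\lambda_2\Delta^2)u+\Delta^pN(u),\qquad
x\in\Omega=\prod_{j=1}^d\Big[-\frac{\pi}{L_j},\frac{\pi}{L_j}\Big],
\end{equation}
where $d\le3$, $p\in\{0,1\}$, and $N$ is a polynomial with $N(0)=N'(0)=0$. Solutions are periodic and even in each $x_j$. The equation is parabolic and semilinear: either $\lambda_2<0$, or $\lambda_2=0<\lambda_1$ and $p=0$.

Building on \cite{TLJO}, Duchesne, Lessard and Takayasu \cite{DLT} gave a general answer, whose main result has two parts. Their Theorem~3.2, with Corollary~3.4, bounds the evolution operator of the linearization in terms of a finite block of Fourier modes and the remaining tail, provided that the coupling between the two is small. Their Theorem~3.15, extended to several time steps in Theorem~4.3, then encloses the solution. The proofs use the theory of nonautonomous evolution operators and three contraction arguments: one for the tail, one for a Newton-like operator, and one on a product of trajectory spaces.

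Later work has changed the method in order to improve its performance. Cadiot and Lessard \cite{CL} use a fully spectral formulation, van den Berg and Breden \cite{BB} a piecewise constant linearization, and Lessard and Takayasu \cite{LT} sharper forward bounds. These papers verify different hypotheses, again through a contraction near the numerical solution. We keep the statements of \cite{DLT} and simplify their proofs, by exploiting the fact that the error at time $t$ depends only on earlier times.

First, one elementary Picard series (Lemma~\ref{lem:picard}) gives all the existence theory and the explicit tail bound. Second, the coupling of the two blocks reduces to a scalar differential inequality. The factor $(1-\theta)^{-1}$ of \cite{DLT}, where $\theta$ measures the coupling, becomes $1+\theta e^\theta$, and the condition $\theta<1$ disappears (Theorem~\ref{thm:U}). Third, it suffices to check that the error cannot reach the proposed radius. This needs no Newton-like operator, contraction estimate or product space (Theorems~\ref{thm:val} and~\ref{thm:multi}). Fourth, the 3D convergence result of \cite{DLT}, obtained there from $287$ validated time steps, a validated equilibrium and a trapping region, needs no computer (Theorem~\ref{thm:SH}). We do not repeat the numerical enclosures or the 2D experiments of \cite{DLT}.

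The ingredients have earlier sources. The splitting into two blocks and the resulting pair of integral inequalities come from \cite{TLJO,DLT}. The Picard series is the one behind Henry's singular Gronwall lemma \cite[Lemma~7.1.1]{Henry}. Continuation is a classical device; see \cite{MP,CGKM} for its place in a posteriori analysis. The sources for the fourth point are given in Section~\ref{sec:SH}. No result of these works is assumed in our proofs.

Section~\ref{sec:picard} contains the existence lemma. The two main theorems are proved in Section~\ref{sec:main}, and the multi-step version in Section~\ref{sec:multi}. Section~\ref{sec:SH} treats the Swift-Hohenberg equation.

\section{A Picard series to solve initial value problems}\label{sec:picard}

\subsection{Sequence space and notion of solution}

Write $u=\sum_{\bk\in\Z^d}a_\bk e^{\mathrm{i}(k_1L_1x_1+\dots+k_dL_dx_d)}$ and $\bk\bL=(\sum_jk_j^2L_j^2)^{1/2}$. For a fixed $\nu\ge1$, let $\lw$ be the space of real sequences, even in each index, with
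\[
\|a\|=\sum_{\bk\in\Z^d}|a_\bk|\,\nu^{|k_1|+\dots+|k_d|}<\infty .
\]
Operator norms are also written $\|\cdot\|$. Since $\lw$ is a Banach algebra under convolution, $N$ induces a smooth map $\cN$ on it that is Lipschitz on balls. The initial value problem for \eqref{eq:PDE} reads
\begin{equation}\label{eq:IVP}
\dot a=\cL a+\cQ\cN(a),\qquad a(0)=\varphi\in\lw,
\end{equation}
where $\cL$ and $\cQ$ are diagonal, with entries $\mu_\bk=\lambda_0-\lambda_1(\bk\bL)^2+\lambda_2(\bk\bL)^4$ and $(-1)^p(\bk\bL)^{2p}$. The norm of a diagonal operator is the supremum of the moduli of its entries. Hence, for any fixed $\tau>0$,
\begin{equation}\label{eq:smooth}
\|e^{t\cL}\|\le C,\qquad \|e^{t\cL}\cQ\|\le Ct^{-1/2}\qquad(0<t\le\tau).
\end{equation}

All our equations have the form $\dot b=\cL b+\cQ f(t,b)+v(t)$, $b(s)=\chi$. Here $\chi\in\lw+\cQ\lw$, and $v=\cQ\psi+\zeta$ with $\psi,\zeta:(s,\tau]\to\lw$ continuous and integrable. A \emph{solution} is a continuous and integrable $b:(s,\tau]\to\lw$ that satisfies the equation and the initial condition in every Fourier mode. Equivalently,
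\begin{equation}\label{eq:mild}
b(t)=b_0(t)+\int_s^te^{(t-r)\cL}\cQ f(r,b(r))\,dr,
\end{equation}
where $b_0(t)=e^{(t-s)\cL}\chi+\int_s^te^{(t-r)\cL}v(r)\,dr$ is continuous and integrable by \eqref{eq:smooth}.

\subsection{The existence lemma and its consequences}

Put $\Phi_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$ for $\alpha>0$. Euler's Beta integral says that $\Phi_\alpha*\Phi_\beta=\Phi_{\alpha+\beta}$, where $*$ denotes convolution in time.

\begin{lem}\label{lem:picard}
Let $Z$ be the subspace of $\lw$ supported on a given set of modes. Suppose that on $Z$
\[
\|e^{t\cL}\cQ\|\le\cK(t)=ce^{-\iota t}\Phi_\alpha(t)\qquad(0<t\le\tau),
\]
with $0<\alpha\le1$ and $\iota\ge0$. Let $f:[0,\tau]\times Z\to Z$ be continuous and $g$-Lipschitz in its second variable, with $f(t,0)=0$. If $b_0:(s,\tau]\to Z$ is continuous and integrable, then \eqref{eq:mild} has exactly one integrable solution with values in $Z$. It is continuous on $(s,\tau]$, and
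\begin{equation}\label{eq:series}
\|b\|\le\|b_0\|+\sum_{n\ge1}(g\cK)^{*n}*\|b_0\|,\qquad (g\cK)^{*n}(t)=(cg)^ne^{-\iota t}\Phi_{n\alpha}(t).
\end{equation}
If $b_0$ extends continuously to $s$, so does $b$, with the same value.
\end{lem}

\begin{proof}
Let $b_{-1}=0$, and let $b_n$ be the right-hand side of \eqref{eq:mild} evaluated at $b_{n-1}$. These functions are continuous and integrable, and $\|b_n-b_{n-1}\|\le(g\cK)^{*n}*\|b_0\|$ by induction. For $n\alpha\ge1$ this is at most $(cg)^n\Phi_{n\alpha}(\tau)\int_s^\tau\|b_0\|$, which is summable in $n$. Thus $b_n$ converges uniformly to a solution obeying \eqref{eq:series}. The distance $D(t)$ between two integrable solutions satisfies $D\le(g\cK)^{*n}*D\to0$. Finally, if $b_0$ is bounded then so is $b$, and the integral in \eqref{eq:mild} tends to $0$ as $t\to s$.
\end{proof}

By \eqref{eq:smooth}, the hypothesis on $e^{t\cL}\cQ$ always holds with $\alpha=1/2$ and $\iota=0$.

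\paragraph{Linear equations.}
Let $f(t,b)=B(t)b$, where $B$ is a continuous family of bounded operators on $Z$. The \emph{evolution operator} is defined by letting $U(t,s)\chi$ be the solution for $v=0$. It is jointly measurable in $(t,s)$, as a limit of Picard iterates, and \eqref{eq:series} gives $\|U(t,s)\|+\|U(t,s)\cQ\|\le C(t-s)^{-1/2}$. For general $v$ the solution is
\begin{equation}\label{eq:duhamel}
b(t)=U(t,s)\chi+\int_s^tU(t,r)v(r)\,dr .
\end{equation}
Indeed, the right-hand side is integrable. Inserting the integral equations for $U(t,s)\chi$ and $U(t,r)v(r)$ and applying Fubini's theorem shows that it satisfies \eqref{eq:mild}.

\paragraph{The nonlinear equation.}
Let $\ell^1_{\omega,n}$ be the Banach algebra obtained by inserting the weight $(1+\bk\bL)^n$ in the norm.

\begin{cor}\label{cor:max}
Problem \eqref{eq:IVP} has a unique maximal solution $a\in C([0,t_{\max});\lw)$, and $a$ is unbounded if $t_{\max}<\infty$. For $t>0$ it is $C^1$ with values in every $\ell^1_{\omega,n}$, so it is a classical solution.
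\end{cor}

\begin{proof}
Composing $\cN$ with the radial retraction onto a ball makes it globally Lipschitz. By Lemma~\ref{lem:picard} the modified problem has a unique solution for all time. The two problems agree inside the ball, whose radius is arbitrary, and the first assertion follows.

As in \eqref{eq:smooth}, both $e^{t\cL}$ and $e^{t\cL}\cQ$ map $\ell^1_{\omega,n}$ to $\ell^1_{\omega,n+1}$ with norm at most $Ct^{-3/4}$. Restarting \eqref{eq:mild} at an arbitrary $s>0$ therefore upgrades continuity in $\ell^1_{\omega,n}$ to continuity in $\ell^1_{\omega,n+1}$ for $t>s$. Thus $a$, and with it $\dot a=\cL a+\cQ\cN(a)$, is continuous in all these spaces.
\end{proof}

\section{Rigorous integration over one time step}\label{sec:main}

Fix an approximate solution $\ba\in C^1([0,\tau];\lw)$ with finitely many nonzero modes, and a number $\gamma\in[0,1)$. Let $U$ be the evolution operator for $B(t)=D\cN(\ba(t))$. In Section~\ref{sec:U} we find constants $W,W_\cQ>0$ such that
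\begin{equation}\label{eq:W}
\|U(t,s)\|\le W,\qquad (t-s)^\gamma\|U(t,s)\cQ\|\le W_\cQ\qquad(0<s<t\le\tau).
\end{equation}
In Section~\ref{sec:val} we use them to enclose the solution of \eqref{eq:IVP}.

\subsection{Uniform bounds for the evolution operator}\label{sec:U}

Let $\Pi$ be the projection onto the modes with $|k_j|<m_j$ for all $j$, and let $\Pi^\perp=\Id-\Pi$. Denote by $\bU^{(\bbm)}$ and $\bU^{(\infty)}$ the evolution operators for $\Pi B\Pi$ on $\Pi\lw$ and for $\Pi^\perp B\Pi^\perp$ on $\Pi^\perp\lw$. To obtain both bounds in \eqref{eq:W} at once, let $(P,\beta)$ be either $(\Id,0)$ or $(\cQ,\gamma)$.

\begin{thm}[\bf Bound for the evolution operator]\label{thm:U}
Suppose that for $0<s<t\le\tau$,
\begin{align*}
\|\bU^{(\bbm)}(t,s)\cQ\|&\le A, & \|\bU^{(\infty)}(t,s)\cQ\|&\le w(t,s), & \|\Pi B(t)\Pi^\perp\|&\le E_1,\\
\|\bU^{(\bbm)}(t,s)P\|&\le A_P, & \|\bU^{(\infty)}(t,s)P\|&\le w_P(t,s), & \|\Pi^\perp B(t)\Pi\|&\le E_2,
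\end{align*}
and that
\begin{gather}
w_P(t,s)\le\frac{W_0}{(t-s)^\beta},\qquad
\int_s^tw_P(r,s)\,dr\le\frac{W_1}{(t-s)^\beta},\qquad
\int_s^tw(t,r)\,dr\le\frac{W_2}{(t-s)^\beta},\label{eq:H1}\\
\int_s^t\!\!\int_s^r\frac{w(r,\sigma)}{(\sigma-s)^\beta}\,d\sigma\,dr\le\frac{W_3}{(t-s)^\beta},\qquad
\int_s^t\!\!\int_s^r\frac{w(t,r)}{(\sigma-s)^\beta}\,d\sigma\,dr\le\frac{W_3}{(t-s)^\beta}.\label{eq:H2}
\end{gather}
Put $\theta=AE_1E_2W_3$. Then, with $\|\cdot\|_1$ the largest column sum,
\begin{equation}\label{eq:Ubound}
(t-s)^\beta\|U(t,s)P\|\le(1+\theta e^\theta)
\left\|\begin{pmatrix}\tau^\beta A_P&AW_1E_1\\ A_PW_2E_2&W_0\end{pmatrix}\right\|_1 .
\end{equation}
\end{thm}

\begin{rem}
Theorem~3.2 of \cite{DLT} is the case $(P,\beta)=(\cQ,\gamma)$, $A_P=A$, $w_P=w$, $W_1=W_2$. Their Corollary~3.4 is the case $(P,\beta)=(\Id,0)$. Both have the same matrix as \eqref{eq:Ubound}. They need $1-\theta$, called $\kappa$ or $\tilde\kappa$ there, to be positive, and their factor is $(1-\theta)^{-1}$. Both follow from \eqref{eq:Ubound}, because $(1-\theta)e^\theta\le1$ gives
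\begin{equation}\label{eq:exp}
e^\theta\le1+\theta e^\theta\quad(\theta\ge0),\qquad 1+\theta e^\theta\le(1-\theta)^{-1}\quad(0\le\theta<1).
\end{equation}
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Fix $s$ and $\phi\in\lw$, and let $b(t)=U(t,s)P\phi$. Put $x=\|\Pi b\|$, $y=\|\Pi^\perp b\|$, $x_0=\|\Pi\phi\|$ and $y_0=\|\Pi^\perp\phi\|$. Apply \eqref{eq:duhamel} to the two blocks, whose forcing terms are $\cQ\Pi B\Pi^\perp b$ and $\cQ\Pi^\perp B\Pi b$:
\begin{align}
x(t)&\le z(t):=A_Px_0+AE_1\int_s^ty(r)\,dr,\notag\\
y(t)&\le w_P(t,s)y_0+E_2\int_s^tw(t,r)z(r)\,dr.\label{eq:y}
\end{align}
Since $z$ is nondecreasing, it can be taken out of the last integral, and so
\[
\dot z(t)=AE_1y(t)\le AE_1w_P(t,s)y_0+\Big(AE_1E_2\int_s^tw(t,r)\,dr\Big)z(t).
\]
The coefficient of $z$ has integral at most $\theta$ over $[s,t]$, by the first bound in \eqref{eq:H2} and $\sigma-s\le t-s$. An integrating factor gives
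\[
z(t)\le e^\theta\Big(A_Px_0+AE_1y_0\int_s^tw_P(\sigma,s)\,d\sigma\Big).
\]
This bounds $x$. To bound $y$, insert it in \eqref{eq:y} and use $w_P(\sigma,s)\le W_0(\sigma-s)^{-\beta}$. By \eqref{eq:H1} and the second bound in \eqref{eq:H2},
\begin{align*}
(t-s)^\beta x(t)&\le e^\theta\tau^\beta A_P\,x_0+e^\theta AW_1E_1\,y_0,\\
(t-s)^\beta y(t)&\le e^\theta A_PW_2E_2\,x_0+(1+\theta e^\theta)W_0\,y_0 .
\end{align*}
Add the two lines, and use \eqref{eq:exp} and $x_0+y_0=\|\phi\|$.
\end{proof}

\subsubsection{Explicit bounds for the tail}

As in \cite{DLT}, the constants $A$ and $A_P$ concern a finite linear system of ODEs and are inputs to the theorem. We now show that the tail bounds come directly from Lemma~\ref{lem:picard}. Let $g\ge\sup_t\|B(t)\|$, and suppose that $\mu_\bk\le\mu_*<0$ on the tail.

For $p=0$ take $\gamma=0$. The lemma applies on $\Pi^\perp\lw$ with $\alpha=c=1$ and $\iota=|\mu_*|$. For $p=1$ take $\gamma\in[\frac12,1)$ and $\xi\in(0,1]$. Since $x^\gamma e^{-\xi xt}\le(\gamma/(e\xi t))^\gamma$ for $x>0$, it applies with
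\[
\alpha=1-\gamma,\qquad \iota=(1-\xi)|\mu_*|,\qquad
c=\Gamma(\alpha)\Big(\frac{\gamma}{e\xi}\Big)^\gamma\sup_{\text{tail}}\frac{(\bk\bL)^2}{|\mu_\bk|^\gamma}.
\]
Put $T=t-s$. For $\|\phi\|\le1$, the data $\cQ\phi$ and $\phi$ give $\|b_0\|\le\cK(T)$ and $\|b_0\|\le e^{-\iota T}$ respectively. By \eqref{eq:series} we may therefore take
\begin{equation}\label{eq:tail}
w(t,s)=ce^{-\iota T}\sum_{n\ge0}(cg)^n\Phi_{(n+1)\alpha}(T),\qquad
w_{\Id}(t,s)=e^{-\iota T}\sum_{n\ge0}(cg)^n\Phi_{n\alpha+1}(T).
\end{equation}
As $w$ depends only on $T$, both integrals in \eqref{eq:H2} equal the convolution $w*1*T^{-\beta}$. For $p=0$, both functions in \eqref{eq:tail} equal $e^{\vartheta T}$ with $\vartheta=g-|\mu_*|$, which gives
\[
W_0=\max(1,e^{\vartheta\tau}),\qquad W_1=W_2=\int_0^\tau e^{\vartheta r}dr,\qquad W_3=\int_0^\tau(\tau-r)e^{\vartheta r}dr .
\]
For $p=1$, we get bounds $T^\gamma w\le H$ and $T^\beta w_P\le W_0$ by dropping $e^{-\iota T}$ from these products and setting $T=\tau$. The Beta integral then gives
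\[
W_1=\frac{\tau W_0}{1-\beta},\qquad W_2=\frac{H\tau^{1+\beta-\gamma}}{1-\gamma},\qquad
W_3=H\tau^{2-\gamma}\,\frac{\Gamma(1-\gamma)\Gamma(1-\beta)}{\Gamma(3-\gamma-\beta)} .
\]

\begin{rem}
For $p=0$, \eqref{eq:tail} is the bound of \cite[Theorem~3.9]{DLT}. For $p=1$, that theorem asserts a bound $C_1T^{-\gamma}\exp(-\iota T+C_2T^{1-\gamma})$, with $C_1,C_2$ independent of $\tau$ for a given $g$. This fails in general. Take $u_t=-u_{xxxx}-(u^2)_{xx}$ with $L_1=m_1=1$, linearized at $u=1$. The tail mode $k=1$ has eigenvalue $-k^4+2k^2=1$, so $\|\bU^{(\infty)}(t,s)\cQ\|\ge e^T$, which is larger for large $T$. The proof in \cite{DLT} treats a kernel that depends on $t$ as if it did not. Their main theorems take the bounds as hypotheses and are unaffected. We have not examined the effect on their Ohta-Kawasaki computations.
\end{rem}

\subsection{Validation of the solution by continuation}\label{sec:val}

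\begin{thm}[\bf Enclosure of the solution]\label{thm:val}
Assume \eqref{eq:W} and $\|\varphi-\ba(0)\|\le\varepsilon$. Let $\varrho,\Lambda>0$, and suppose that for all $t\in(0,\tau]$ and all $h\in\lw$ with $\|h\|\le\varrho$,
\begin{equation}\label{eq:rem}
\|\dot\ba(t)-\cL\ba(t)-\cQ\cN(\ba(t))\|\le\delta,\qquad
\|\cN(\ba(t)+h)-\cN(\ba(t))-B(t)h\|\le\Lambda\varrho .
\end{equation}
If
\begin{equation}\label{eq:test}
W(\varepsilon+\tau\delta)+\frac{\tau^{1-\gamma}}{1-\gamma}W_\cQ\Lambda\varrho\le\varrho,
\end{equation}
then \eqref{eq:IVP} has a unique solution $a\in C([0,\tau];\lw)$. It is classical for $t>0$, and $\|a(t)-\ba(t)\|\le\varrho$ on $[0,\tau]$.
\end{thm}

\begin{rem}
This contains \cite[Theorem~3.15]{DLT}. That theorem assumes \eqref{eq:test} with $\Lambda=L_{\ba}(\varrho)$, a Lipschitz constant of $a\mapsto\cN(a)-Ba$ on the trajectories within $\varrho$ of $\ba$. Comparing the trajectories $\ba+h$ and $\ba$ gives the second bound in \eqref{eq:rem}.
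\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
Letting $s\to0$ in $U(t,0)\phi=U(t,s)U(s,0)\phi$ gives $\|U(t,0)\|\le W$. Letting $t\to0$ gives $W\ge1$, so $\varepsilon<\varrho$. Let $a$ be the maximal solution and $h=a-\ba$. Then $\dot h=\cL h+\cQ Bh+\cQ\psi+\zeta$, where $\psi=\cN(a)-\cN(\ba)-Bh$ and $\|\zeta\|\le\delta$. If $\|h\|$ first reached $\varrho$ at a time $t<\min(\tau,t_{\max})$, then \eqref{eq:duhamel} and \eqref{eq:test} would give
\[
\varrho=\|h(t)\|\le W(\varepsilon+t\delta)+\frac{t^{1-\gamma}}{1-\gamma}W_\cQ\Lambda\varrho<\varrho .
\]
Hence $\|h\|<\varrho$ on $[0,\min(\tau,t_{\max}))$. Corollary~\ref{cor:max} now gives $t_{\max}>\tau$, as well as uniqueness and regularity.
\end{proof}

\section{Rigorous integration over several time steps}\label{sec:multi}

Let $0=t_0<\dots<t_K$, $\tau_i=t_i-t_{i-1}$ and $\hat\tau_i=\tau_i^{1-\gamma}/(1-\gamma)$. On $[t_{i-1},t_i]$ take an approximate solution $\ba_i$, with evolution operator $U_i$ and constants $W^i,W^i_\cQ,\delta_i,\Lambda_i$ as in \eqref{eq:W} and \eqref{eq:rem}, for a common radius $\varrho$. Let $V^i,V^i_\cQ$ be constants for which \eqref{eq:W} holds at the single time $t=t_i$. With the convention $\ba_0(0)=\varphi$, suppose also that
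\[
\|U_i(t_i,t_{i-1})\|\le G^i,\qquad \|\ba_i(t_{i-1})-\ba_{i-1}(t_{i-1})\|\le\varepsilon_i .
\]

\begin{thm}[\bf Enclosure over several steps]\label{thm:multi}
Put $e_0=0$ and $e_i=G^i(e_{i-1}+\varepsilon_i)+\tau_iV^i\delta_i+\hat\tau_iV^i_\cQ\Lambda_i\varrho$. If
\begin{equation}\label{eq:multitest}
W^i(e_{i-1}+\varepsilon_i+\tau_i\delta_i)+\hat\tau_iW^i_\cQ\Lambda_i\varrho\le\varrho\qquad(1\le i\le K),
\end{equation}
then the solution of \eqref{eq:IVP} exists on $[0,t_K]$. It satisfies $\|a-\ba_i\|\le\varrho$ on $[t_{i-1},t_i]$ and $\|a(t_i)-\ba_i(t_i)\|\le e_i$.
\end{thm}

\begin{proof}
By induction, $\|a(t_{i-1})-\ba_i(t_{i-1})\|\le e_{i-1}+\varepsilon_i$. Theorem~\ref{thm:val} then applies on $[t_{i-1},t_i]$, and \eqref{eq:duhamel} at $t=t_i$ gives the bound $e_i$.
\end{proof}

This contains \cite[Theorem~4.3]{DLT}. To see this, replace $\varepsilon_i,\delta_i,\Lambda_i$ by their maxima $\varepsilon,\delta,\Lambda$. Then
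\[
e_{i-1}=\sum_{j<i}G^{i-1}\cdots G^{j+1}\big(G^j\varepsilon+\tau_jV^j\delta+\hat\tau_jV^j_\cQ\Lambda\varrho\big).
\]
The coefficients of $\varepsilon$, $\Lambda\varrho$ and $\delta$ in \eqref{eq:multitest} are thus the $i$th row sums of the three triangular matrices in \cite[Lemma~4.2]{DLT}. Their hypothesis is \eqref{eq:multitest} with each coefficient replaced by its maximum over $i$.

\section{Application to the 3D Swift-Hohenberg equation}\label{sec:SH}

Consider, with $\nu=1$,
\begin{equation}\label{eq:SH}
u_t=\cL u-u^3,\qquad \cL=\sigma-(1+\Delta)^2,\qquad \sigma=0.04,\qquad (L_1,L_2,L_3)=(1,1.1,1.2).
\end{equation}
The initial datum of \cite[Section~5.3.1]{DLT}, whose nonzero Fourier coefficients equal $-0.005$, is the case $\eta=0.01$ below.

\begin{thm}[\bf Global existence and convergence to a stripe]\label{thm:SH}
Equation \eqref{eq:SH} has exactly three equilibria in $\lw$, namely $0$ and $\pm\tilde u$, where $\tilde u$ depends only on $x_1$ and has a negative $\cos x_1$ coefficient. For $0<\eta\le0.02$, the solution with
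\[
u_0=-\eta\,\big(\cos x_1+\cos(1.1x_2)+\cos(1.2x_3)\big)
\]
exists for all $t\ge0$ and converges to $\tilde u$ in $\lw$.
\end{thm}

Of the preceding results, the proof uses only Corollary~\ref{cor:max}. Step~2 is a cone condition, as in the theory of inertial manifolds \cite{MS}. Step~3 parallels the classical three-solution theorem for second-order equations \cite{AM}, and uses an energy identity familiar from nonlinear eigenvalue problems \cite{CCM}. Step~4 is LaSalle's argument.

\begin{proof}
Write $\avg{\cdot}$ for the mean over $\Omega$, $\be_j$ for the unit vectors, and $|\bk|$ for the Euclidean norm. From $\mu_\bk=\sigma-(1-(\bk\bL)^2)^2$ we find
\begin{equation}\label{eq:mu}
\mu_{\be_1}=0.04,\quad \mu_{\be_2}=-0.0041,\quad \mu_{\be_3}=-0.1536,\quad \mu_{\bm 0}=-0.96,\quad \mu_\bk<-1.4\ \text{ if }|\bk|^2\ge2 .
\end{equation}

\emph{Step 1: an a priori bound.} Since $u_0$ has finitely many modes, the smoothing argument of Corollary~\ref{cor:max} works from $s=0$. The energy $E(u)=-\frac12\avg{u\cL u}+\frac14\avg{u^4}$ satisfies $\dot E=-\avg{u_t^2}$, so $E\le E(u_0)\le0.03\eta^2+\frac14(3\eta)^4<2\cdot10^{-5}$. Therefore
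\[
\sum_\bk(2\sigma-\mu_\bk)a_\bk^2=2E+\avg{2\sigma u^2-\tfrac12u^4}\le2E+2\sigma^2\le0.00324 .
\]
Next we bound $S=\sum_\bk(2\sigma-\mu_\bk)^{-1}$. The modes $\bm0,\pm\be_1,\pm\be_2,\pm\be_3$ contribute at most $1+50+24+9$. Every other term is at most $(|\bk|^2-1)^{-2}$, so the remaining modes with $\max_j|k_j|=1$ contribute at most $12+8/4$. For $n\ge2$ there are $24n^2+2\le33(n^2-1)$ modes with $\max_j|k_j|=n$, and together they contribute at most $33\sum_{n\ge2}(n^2-1)^{-1}<25$. Thus $S\le123$, and the Cauchy--Schwarz inequality gives
\[
\sup_xu^2\le\|a\|^2\le123\cdot0.00324<0.4 .
\]
In particular, the solution is global.

\emph{Step 2: the solution does not tend to zero.} The translate $\hat u=u(t,x_1+\pi,x_2,x_3)$ is also a solution. The difference $v=u-\hat u$ has only modes with $k_1$ odd, and
\[
v_t=\cL v-Vv,\qquad V=u^2+u\hat u+\hat u^2,\qquad 0\le V\le M(t):=3\sup_xu^2<1.2 .
\]
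Write $v=v_1+v_2$, where $v_1$ is the $\cos x_1$ component. All modes of $v_2$ have $|\bk|^2\ge2$. By \eqref{eq:mu}, the quantity $D=\avg{v_1^2}-\avg{v_2^2}$ satisfies
\[
\tfrac12\dot D=\sigma\avg{v_1^2}-\avg{v_2\cL v_2}-\avg{V(v_1^2-v_2^2)}
\ge(\sigma-M)\avg{v_1^2}+1.4\avg{v_2^2}\ge(\sigma-M)D .
\]
As $v(0)=-2\eta\cos x_1$, we get $D(t)\ge D(0)\exp\big(2\int_0^t(\sigma-M)\big)>0$. Hence $a_{\be_1}(t)$ never vanishes and stays negative. Also $u$ cannot tend to $0$ in $\lw$, since then $M\to0$ and $D\to\infty$.

\emph{Step 3: there are at most three equilibria.} Let $\tilde u\ne0$ be an equilibrium; it is smooth by Corollary~\ref{cor:max}. Since $\avg{\tilde u\cL\tilde u}=\avg{\tilde u^4}>0$, its $\cos x_1$ coefficient is nonzero by \eqref{eq:mu}. Any other equilibrium can thus be written $w=c\tilde u+z$, where $z$ has no $\cos x_1$ component. Using $E(\tilde u)=-\frac14\avg{\tilde u^4}$ and then $(\tilde u^2-\cL)\tilde u=0$, we obtain
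\[
E(w)-E(\tilde u)-\tfrac14\avg{(w^2-\tilde u^2)^2}=\tfrac12\avg{w(\tilde u^2-\cL)w}=\tfrac12\avg{z(\tilde u^2-\cL)z}\ge0.002\avg{z^2}.
\]
So $E(w)>E(\tilde u)$ unless $z=0$ and $c=\pm1$. If $w\neq0$, the roles of $w$ and $\tilde u$ can be exchanged, which forces $w=\pm\tilde u$.

\emph{Step 4: convergence.} Apply the smoothing argument on time intervals of fixed length. By Step~1, $a(t)$ is then bounded in every $\ell^1_{\omega,n}$ for $t\ge1$. Hence the orbit is precompact in $\lw$, and $E$, $u_t$ and $u_{tt}$ are bounded. The function $\avg{u_t^2}=-\dot E$ is integrable and Lipschitz, so it tends to $0$. Every limit point of the orbit is therefore an equilibrium. The set of limit points is connected, and finite by Step~3, so it is a single point $\tilde u$. By Steps~2 and~3, $\tilde u$ is the unique equilibrium with a negative $\cos x_1$ coefficient.

The same argument applies to the datum $-\eta\cos x_1$, whose solution depends only on $x_1$. Its limit is the same $\tilde u$, which therefore depends only on $x_1$.
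\end{proof}

\section*{Conclusion}

The validation theorems of \cite{DLT} follow from a Picard series, a scalar differential inequality and a continuation argument. Their smallness condition on the coupling is unnecessary, and any constants that satisfy their hypotheses also satisfy ours. We have not measured how much the smaller factor in \eqref{eq:Ubound} gains in practice. The proof of Theorem~\ref{thm:SH} relies on the gradient structure and on the presence of a single unstable mode, so it does not cover the 2D examples of \cite{DLT}, which have several.

\end{document}
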